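\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{A short proof of Alp\"oge's bound for integral points on hyperelliptic curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Siegel showed in $1926$ that a hyperelliptic equation has finitely many integral solutions, and in $2021$ Alp\"oge drew the following count from his method. If $f$ is monic of degree $d\geq 5$ over the $S$-integers of a number field $K$, with unit discriminant, then $y^2=f(x)$ has at most
$$2^{\rank J(K)}\cdot O(1)^{d^3([K:\Q]+\#S)}$$
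solutions in $S$-integers, $J$ being the Jacobian of the curve. He also gave a companion bound in terms of class groups.

We give a short proof of both bounds, with an explicit constant, which treats odd and even $d$ alike. The idea is to count fields. Each $x$ is determined by one solution of $u+v=1$ in the $S$-units of a field $M_x$, and $M_x$ depends only on a class in $J(K)/2J(K)$.
\end{abstract}

\section{Introduction.}

Siegel's argument \cite{siegel} for the equation $y^2=f(x)$ rests on the fact that the differences $\sqrt{x-\rho}-\sqrt{x-\rho'}$, for distinct roots $\rho,\rho'$ of $f$, are units away from the discriminant. Its quantitative forms due to Evertse--Silverman \cite{es} and Bombieri--Gubler \cite[Theorem 5.3.5]{bg} involve the class group of a field containing three roots of $f$. Alp\"oge \cite{alpoge} showed that one may use instead either the Mordell--Weil rank or the class groups of fields generated by a single root.\footnote{His rank bound now also follows from a much deeper theorem of Yu--Yuan--Zhou \cite{yyz}: a curve of genus $g\geq 2$ has at most $10^{13}g^8\big(1+\frac{5}{4\sqrt g}\big)^{\rank J(K)}$ rational points. That theorem rests on explicit forms of Vojta's inequality and of the Bogomolov conjecture. We do not use it.} Here is his theorem, with the constant that our proof supplies.

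\begin{thm}\label{main}
Let $S$ be a finite set of places of a number field $K$, and put $N:=[K:\Q]+\#S$. Suppose that $f\in\oo_{K,S}[t]$ is monic, has degree $d\geq 5$, and has discriminant in $\oo_{K,S}^\times$. Write $C$ for the smooth projective model of $y^2=f(x)$ and $J$ for its Jacobian. Then
$$\#\{(x,y)\in\oo_{K,S}^2 : y^2=f(x)\}\leq 2^{\rank J(K)}\cdot 7^{13d^3N}.$$
Moreover, if $g_i\in\oo_{K,S}[t]$ are irreducible over $K$, and their product divides $f$ and has degree at least $3$, then
$$\#\{(x,y)\in\oo_{K,S}^2 : y^2=f(x)\}\leq \Big(\prod_i\#\Cl(\oo_{K_i,S})[2]\Big)\cdot 7^{13d^3N},$$
where $K_i:=K[t]/(g_i)$.
\end{thm}

\noindent
Throughout, $\oo_{F,S}=\oo_F\otimes_{\oo_K}\oo_{K,S}$ is the integral closure of $\oo_{K,S}$ in a finite extension $F/K$.

As in \cite{alpoge}, the one input from Diophantine approximation is a bound of Evertse. We use it in the following form.\footnote{This asks for no more than the bound $O(1)^{[F:\Q]+\#T}$ for cubic Thue equations quoted in \cite{alpoge}. The $T$-units have at most $3^{\#T}$ classes modulo cubes, so the solutions of $u+v=1$ come from at most $9^{\#T}$ equations $aU^3+bV^3=1$. Thus that bound gives Theorem \ref{evertse} with another absolute constant. In \cite{evertse} the unit equation comes first, and the bound for Thue--Mahler equations is deduced from it.}

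\begin{thm}[Evertse {\cite[Theorem 1]{evertse}}]\label{evertse}
Let $F$ be a number field and $T$ a finite set of places of $F$ containing the archimedean ones. Then $u+v=1$ has at most $3\cdot 7^{[F:\Q]+2\#T}$ solutions in $T$-units $u,v$ of $F$.
\end{thm}

The plan is as follows. Fix three roots $\rho_1,\rho_2,\rho_3$ of $f$ and put $z_k:=\sqrt{x-\rho_k}$. The single number
$$u:=\frac{z_1-z_2}{z_1-z_3}$$
determines $x$, and both $u$ and $1-u$ are $S$-units. Being homogeneous of degree $0$, it lies in the field $M_x:=K(\rho_1,\rho_2,\rho_3,z_2/z_1,z_3/z_1)$. So each field accounts for few values of $x$, and it remains to count the fields. For the rank bound we evaluate a norm from $K(C)$ to $K(t)$ at the three roots. For the class group bound we use that $x-\rho_k$ generates the square of an ideal.

The proof in \cite{alpoge} represents ideal classes by primes using Chebotarev's theorem, and inverts those primes in order to write each $x-\rho_k$ as a square times an element of a finite list. It then performs a $3$-descent and recovers $x$ from a pair of Thue equations. Finally it uses Galois cohomology to compare the ideal classes that occur with $J(K)/2J(K)$. None of these steps appears below, and the rank bound is proved without ideal classes.

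The use of ratios also disposes of the parity of $d$. The cohomological step of \cite{alpoge} is written for a Weierstrass point at infinity, that is, for odd $d$. For even $d$, descent determines the square classes of the $x-\rho_k$ only up to a common factor $c\in K^\times$. This factor cancels from $M_x$, so we need not count its possible values.

Lastly, if Evertse's theorem is replaced by that of Beukers--Schlickewei \cite{bs}, then the same proof improves $7^{13d^3N}$ to $2^{49d^2N}$ in both bounds. We check this in a remark after the proof.

\section{Acknowledgments.}

Theorem \ref{main} is Alp\"oge's, as is the idea of counting square classes over the field of one root rather than three. The units $z_k\pm z_\ell$ and the linear relation among them are Siegel's. Step 1 below is a version of the reduction to a unit equation used by Evertse--Silverman and Bombieri--Gubler. The computation in Step 2 is the one underlying the classical ``$x-T$'' descent map of Cassels \cite{cassels}, Schaefer \cite{schaefer} and Poonen--Schaefer \cite{ps}, and Step 3 is the usual count of square classes. Bugeaud, Mignotte, Siksek, Stoll and Tengely \cite[\S\S3, 8, 9]{bmsst} combine that map with Siegel's units to bound the \emph{heights} of integral points over $\Q$. The fields $M_x$ occur in their work, as do the subfields in our final remark, whose use they credit to Voutier. The contribution of this note is the short route from these ingredients to the theorem.

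\section{Proof of Theorem \ref{main}.}

\begin{proof}[Proof of Theorem \ref{main}]
For a finite extension $F/K$, let $S_F$ be the set of places of $F$ that are archimedean or lie above $S$. Then $\#S_F\leq [F:K]\cdot N$. Let $R$ be the integral closure of $\oo_{K,S}$ in $\overline K$, so that $R^\times\cap F=\oo_{F,S}^\times$ is the group of $S_F$-units. The roots of $f$ lie in $R$. The difference of two distinct roots divides the discriminant, so it lies in $R^\times$.

Let $X$ be the set of $x\in\oo_{K,S}$ for which $f(x)$ is a nonzero square in $K$. The number of solutions to be counted is at most $d+2\cdot\#X$, and we may assume $X\neq\emptyset$. Fix distinct roots $\rho_1,\rho_2,\rho_3$ of $f$, taking them to be roots of $\prod_i g_i$ when proving the second bound. Put $L:=K(\rho_1,\rho_2,\rho_3)$ and, for $x\in X$,
$$M_x:=L\left(\sqrt{\frac{x-\rho_2}{x-\rho_1}},\ \sqrt{\frac{x-\rho_3}{x-\rho_1}}\right)\subseteq\overline K.$$
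Thus $[M_x:K]\leq 4d^3$.

\medskip\noindent
\emph{Step 1: a given field equals $M_x$ for at most $3\cdot 7^{12d^3N}$ values of $x$.}

For each $x\in X$ choose square roots $z_k$ of $x-\rho_k$. They are nonzero elements of $R$. For $k\neq\ell$ we have $(z_k-z_\ell)(z_k+z_\ell)=\rho_\ell-\rho_k\in R^\times$, so $z_k\pm z_\ell\in R^\times$. Therefore
$$u:=\frac{z_1-z_2}{z_1-z_3}\qquad\text{and}\qquad 1-u=\frac{z_2-z_3}{z_1-z_3}$$
lie in $R^\times$. They also lie in $M_x$, as one sees by dividing numerators and denominators by $z_1$.

The map $x\mapsto u$ is injective. Indeed, $u$ determines
$$w:=\frac{z_1+z_2}{z_1+z_3}=\frac{\rho_2-\rho_1}{\rho_3-\rho_1}\cdot\frac1u,$$
and the identity $2z_1=u(z_1-z_3)+w(z_1+z_3)$ reads
$$(w-u)\cdot\frac{z_3}{z_1}=2-u-w.$$
Here $w\neq u$, since otherwise this equation would give $u=1$. So $u$ determines $(z_3/z_1)^2=(x-\rho_3)/(x-\rho_1)$, and hence $x$. Now apply Theorem \ref{evertse} to $F=M_x$ and $T=S_F$, for which $[F:\Q]+2\#T\leq 12d^3N$.

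\medskip\noindent
\emph{Step 2: there are at most $2^{d}\cdot 2^{\rank J(K)}$ fields $M_x$.}

Choose a point $P_x\in C(K)$ above each $x\in X$, and fix a point $Q\in C(K)$. Because $C(K)\neq\emptyset$, the group $J(K)$ consists of the $K$-rational divisors of degree $0$ modulo the divisors of functions in $K(C)^\times$. By the Mordell--Weil theorem,
$$\#\big(J(K)/2J(K)\big)=\#J(K)[2]\cdot 2^{\rank J(K)}\leq 2^{d}\cdot 2^{\rank J(K)}.$$
So it is enough to show that $M_x$ depends only on the class of $P_x-Q$ in $J(K)/2J(K)$.

If $x$ and $x'$ give the same class, then
$$\dv\varphi=P_x-P_{x'}+2D$$
for some $\varphi\in K(C)^\times$ and some $K$-rational divisor $D$ of degree $0$. By weak approximation we may change $D$ by a principal divisor, and $\varphi$ by a square, so that $D$ avoids the points $(\rho_k,0)$. Write $K(C)=K(t,y)$ with $y^2=f(t)$, and let $\pi:C\to\mathbb{P}^1$ be the map given by $t$. Since $\pi_*D$ has degree $0$, it is the divisor of some $q\in K(t)^\times$. The norm of $\varphi$ to $K(t)$ has divisor $\pi_*\dv\varphi$, so
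$$\varphi(t,y)\,\varphi(t,-y)=c\cdot\frac{t-x}{t-x'}\cdot q(t)^2\qquad\text{for some }c\in K^\times.$$
No factor here has a zero or pole at $(\rho_k,0)$, which is the only point above $\rho_k$. Evaluating at that point gives
\begin{equation}\label{square}
c\cdot\frac{x-\rho_k}{x'-\rho_k}=\left(\frac{\varphi(\rho_k,0)}{q(\rho_k)}\right)^2\in K(\rho_k)^{\times2}\qquad(k=1,2,3).
\end{equation}
Dividing the equations for $k=2,3$ by the one for $k=1$ removes $c$ and shows that $M_x=M_{x'}$.

\medskip\noindent
\emph{Step 3: for the second bound, there are at most $2^{dN}\prod_i\#\Cl(\oo_{K_i,S})[2]$ fields $M_x$.}

Let $\theta_i$ be the image of $t$ in $K_i$. Each $\rho_k$ is the image of some $\theta_i$ under a $K$-embedding $K_i\to L$. So $M_x$ is determined by the classes of the $x-\theta_i$ in $K_i^\times/K_i^{\times2}$, and we count these for each $i$.

Write $f(t)=(t-\theta_i)h(t)$ over $\oo_{K_i,S}$. Modulo $x-\theta_i$ we have $h(x)\equiv h(\theta_i)$, which is a product of differences of roots and hence a unit. Thus $x-\theta_i$ and $h(x)$ are coprime. Their product is a nonzero square, so $(x-\theta_i)=\afrak^2$ for an ideal $\afrak$ of $\oo_{K_i,S}$. The class of $\afrak$ lies in $\Cl(\oo_{K_i,S})[2]$ and determines $x-\theta_i$ up to a square and a unit. By Dirichlet's theorem there are $2^{\#S_{K_i}}\leq 2^{N\deg g_i}$ units modulo squares. Multiplying over $i$ and using $\sum_i\deg g_i\leq d$ gives the claim.

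\medskip
To finish, let $B$ be $2^{\rank J(K)}$ or $\prod_i\#\Cl(\oo_{K_i,S})[2]$, according to the bound being proved. By Step 2 or Step 3 there are at most $2^{dN}B$ fields $M_x$. By Step 1,
\[
d+2\cdot\#X\leq d+6\cdot 2^{dN}\cdot 7^{12d^3N}\cdot B\leq 7^{13d^3N}\cdot B.\qedhere
\]
\end{proof}

\noindent
\textbf{Remark.} Here is the improvement from $d^3$ to $d^2$, which is not needed for Theorem \ref{main}. Beukers and Schlickewei \cite[Theorem 1.1]{bs} prove that, if $\Gamma\subseteq(\mathbb{C}^\times)^2$ is a finitely generated group of rank $m$, then at most $2^{8m+8}$ pairs $(u,v)$ with $u+v=1$ have a positive power in $\Gamma$.

Step 2 or Step 3 divides $X$ into at most $2^{dN}B$ classes. For $x,x'$ in one class, there is a $c\in K^\times$ making each $c(x-\rho_k)/(x'-\rho_k)$ a square in $K(\rho_k)$: use \eqref{square} in Step 2, and $c=1$ in Step 3. So the three fields $K(\rho_k,\rho_\ell,z_kz_\ell)$, $k<\ell$, are constant on each class. They have degree at most $2d^2$ over $K$, and they contain the respective $S$-units
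$$(z_k-z_\ell)^2=2x-\rho_k-\rho_\ell-2z_kz_\ell.$$
As $x$ runs over a class, $(u^2,(1-u)^2)$ therefore stays in a fixed homomorphic image of the product of their three $S$-unit groups, which has rank at most $6d^2N$. Since $x\mapsto u$ is injective, each class has at most $2^{48d^2N+8}$ elements. Hence the number of $S$-integral solutions of $y^2=f(x)$ is at most
$$d+2^{48d^2N+dN+9}\cdot B\leq 2^{49d^2N}\cdot B.$$

\renewcommand{\refname}{References.}
\end{document}
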